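\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\MM{\mathcal{M}}
\def\SG{\mathfrak{S}}
\def\GG{\mathsf{G}_2}
\def\Gr{\mathrm{Gr}}
\def\Spin{\mathrm{Spin}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Entanglement of many qubit systems: a birational atlas with spinor compass (the wild world)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the moduli space $\MM_n$ of SLOCC classes of general $n$-qubit states for $n\geq5$.
For every $n\geq 7$ we prove that $\MM_n$ is birational to the product of a projective space with the moduli space of spinors of $\Spin_{2n+1}$.
The classification of $n$ qubits is thus that of $n$ fermionic modes, with $2n(n-1)$ additional free parameters.
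Allowing permutations of the qubits does not change the stable birational type.
For six qubits the method shows that $\MM_6$ is rational: general states are classified by $45$ algebraically independent invariants.
The analogous statement holds for five qubits.
Finally we determine the divisibility obstruction to normal forms. For $n\geq5$, any normal form lists a general class a multiple of $2^{\,n-\lfloor\log_2(n+1)\rfloor}$ times, and no larger integer has this property.
\end{abstract}

\section{Introduction}

Two pure states of $n$ qubits carry the same kind of entanglement when they lie in the same orbit of the SLOCC group.
Three qubits have finitely many orbits \cite{Dur}.
Four qubits have infinitely many, but they are completely understood.
Their invariants form a polynomial algebra \cite{LT}, a general state reduces to the normal form $G_{abcd}$ \cite{VDMV}, and Holweck, Luque and Thibon \cite{HLT,HLT2} have described the special states as algebraic varieties recognized by covariants.

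Much less is known from five qubits on.
Luque and Thibon \cite{LT5} computed the Hilbert series and the first invariants of five qubits, whose invariant algebra is far from being polynomial.
Five-qubit tensors have been related to K3 surfaces \cite{BHK} and to spectral data \cite{Kam}.
For all $n\geq5$ a general state has no local symmetry \cite{GKW}.
This leaves two basic questions.
Can general states still be classified by \emph{free} parameters, if one accepts rational invariants?
And is there still a normal form?

Our main result identifies the first question with a classical one.
The Hilbert space of $n$ qubits is also the spin representation of $\Spin_{2n+1}$.
Let $\MM_n$ and $\mathcal S_n$ be the quotients of its projectivization by the SLOCC group and by $\Spin_{2n+1}$.
Neither group contains the other.
We show nevertheless that
\[
\MM_n \text{ is birational to } \mathcal S_n\times\PP^{2n(n-1)}\qquad\text{for all } n\geq 7 .
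\]
It follows that $\MM_n$ is stably rational exactly when Noether's problem for $\Spin_{2n+1}$ has a positive answer, and we prove the same for states taken up to permutation of the qubits.
For six and five qubits we prove that $\MM_n$ is itself rational.
We do not decide rationality for $n\geq7$.
The second question has a negative answer for all $n\geq5$: every normal form is exponentially redundant.

Spinors were introduced in the study of entanglement by S\'arosi and L\'evay \cite{SL}, and L\'evay and Holweck \cite{LH} embedded $n$ qubits as a subspace of the Fock space of $2n$ modes.
Here we use $n$ modes and the whole Fock space.
Noether's problem for $\Spin_m$ has a positive answer for $m\leq14$, by work completed by Reichstein and Scavia \cite{RS}, and Merkurjev has conjectured a negative answer for $m\geq15$ (see \cite{Mer,RS}).
It is known to be equivalent to Noether's problem for extraspecial $2$-groups \cite[Remark 4.1]{PT}, and this already leads to a \emph{stable} equivalence between labelled qubits and spinors.
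Our contribution is to remove the auxiliary variables, which is what rationality requires, and to treat permutations.

Section \ref{tools} collects the tools.
Section \ref{spinors} compares qubits with spinors for all $n$.
Section \ref{free} deals with six and five qubits, and Section \ref{normal} with normal forms.
The computations of stabilizers are postponed to Appendix \ref{App}.

\subsection*{Notations}

We work over $\CC$.
Let $\HH_n=(\CC^2)^{\otimes n}$, with basis $|y\rangle$, $y\in\{0,1\}^n$, and write $\PP=\PP(\HH_n)$.
The SLOCC group acts on $\PP$ through $G=PGL_2^{\,n}$.
The Pauli matrices are $X,Y,Z$, and a subscript indicates the qubit on which they act.
Conjugation on $\langle X,Y,Z\rangle$ identifies $PGL_2$ with $SO_3$.
We denote by $O_2\subset PGL_2$ the stabilizer of the line $\CC Z$, and by $\Gamma=\{1,X,Y,Z\}$ the stabilizer of each of the three axes.

If a linear algebraic group $K$ acts on an irreducible variety $R$, then $R/K$ is any variety with function field $\CC(R)^K$.
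By Rosenlicht's theorem its general points are the general orbits.
We put $\MM_n=\PP/G$.
The action is \emph{generically free} if a general point has trivial stabilizer.
The sign $\approx$ means birational.
Two varieties are \emph{stably birational} if $R\times\PP^k\approx R'\times\PP^l$ for some $k,l$.
The stable birational type of $E/K$ is the same for all generically free linear representations $E$.
It is denoted by $BK$, and \emph{Noether's problem} asks whether it is the type of a point.

\section{Toolbox: invariant theory and Clifford algebras}\label{tools}

\subsection{Invariant theory}

We use the no-name lemma in the following form \cite{CTS,CGR}.

\begin{lemma}\label{noname}
Let $K$ act generically freely on $R$, and let $E$ be a $K$-linearized vector bundle on a dense $K$-stable open subset of $R$.
Then $E$ is trivialized over a dense open set by $K$-invariant sections.
Hence a bundle of vectors, bases, subspaces or flags of $E$, with fibres of dimension $d$, is equivariantly birational to $R\times\PP^d$, with trivial action on $\PP^d$.
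\end{lemma}

\begin{lemma}\label{flag}
Let a connected group $K$ act generically freely on $R$, and act on a quadratic space $V$ through a surjection $K\to SO(V)$.
Let $U_1,\dots,U_s\subset V$ be nondegenerate and mutually orthogonal, and let $K'$ be the subgroup stabilizing each of them. Then
\[R/K'\approx R/K\times\PP^{\dim K-\dim K'}.\]
\end{lemma}

\begin{proof}
We have $R/K'\approx(R\times K/K')/K$.
By Witt's theorem, $K/K'$ is open in the variety of flags of the same type as $U_1\subset U_1+U_2\subset\cdots$.
Apply Lemma \ref{noname} to the bundle $R\times V$.
\end{proof}

We shall also need twisting.
If $K$ acts generically freely on $R$, the generic fibre of $R\dashrightarrow R/K$ is a $K$-torsor over $F=\CC(R)^K$.
The twist of a $K$-variety $R'$ by this torsor is an $F$-variety with function field $\CC(R\times R')^K$.
Equivariantly birational varieties have birational twists.
Torsors under $PGL_d$ correspond to central simple algebras of degree $d$ \cite{GS}.

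\subsection{Clifford algebras}

The Jordan--Wigner spaces $V_a\subset\End(\HH_a)$ are defined by
\[
V_1=\langle X,Y,Z\rangle,\qquad V_{a+1}=(V_a\otimes Z)\ \oplus\ (1\otimes\langle X,Y\rangle).
\]
Thus $V_a$ has a basis of $2a+1$ anticommuting involutions,
\begin{equation}\label{gamma}
X_iZ_{i+1}\cdots Z_a,\qquad Y_iZ_{i+1}\cdots Z_a\quad(1\leq i\leq a),\qquad Z_1\cdots Z_a ,
\end{equation}
and $v\mapsto v^2$ is a nondegenerate quadratic form on it.
These matrices generate $\End(\HH_a)$ and their product is a scalar.
So an element of $PGL(\HH_a)$ normalizing $V_a$ is determined by the isometry that it induces, and this isometry has determinant $1$.
Even products of vectors give all such isometries.
We may therefore identify $SO(V_a)$ with the normalizer of $V_a$ in $PGL(\HH_a)$.
It is the image of $\Spin_{2a+1}$ in the spin representation.

For $1\leq a\leq n$ consider the subgroups of $PGL(\HH_n)$
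\[
G^{(a)}=SO(V_a)\times PGL_2^{\,n-a}\ \supset\ K^{(a)}=SO(V_a)\times O_2^{\,n-a}.
\]
Then $\dim G^{(a)}=3n+2a(a-1)$, $G^{(1)}=G$ and $G^{(n)}=SO_{2n+1}$.
We put $\mathcal S_n=\PP/G^{(n)}$.
These groups are not nested, but consecutive ones have a large common subgroup.

\begin{lemma}\label{common}
The group $SO(V_a)\times O_2$ is the stabilizer in $SO(V_{a+1})$ of the plane $1\otimes\langle X,Y\rangle$.
Consequently $K^{(a)}$ is the stabilizer in $SO(V_n)$ of the $n-a$ mutually orthogonal planes $\langle X_i,Y_i\rangle Z_{i+1}\cdots Z_n$, $i>a$.
\end{lemma}

\begin{proof}
An element $h\in O_2$ acts on $\langle X,Y\rangle$ by an arbitrary isometry, of determinant $\varepsilon$ say, and it multiplies $Z$ by $\varepsilon$.
So $(g,h)$ normalizes $V_{a+1}$ and acts on its two summands by $(\varepsilon g,h)$.
As $\dim V_a$ is odd, these pairs exhaust $S(O_{2a+1}\times O_2)$.
The second claim follows by descending induction on $a$.
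\end{proof}

The next lemma is proved in Appendix \ref{App}.

\begin{lemma}\label{stab}
The following groups act generically freely on $\PP$:
\begin{enumerate}
\item $G^{(n)}$, for $n\geq7$;
\item $G^{(a)}$, for $n\geq 7$ and $a\leq n-2$, for $n=6$ and $a\leq3$, and for $n=5$ and $a=1$;
\item $PGL_4\times PGL_2^{\,n-2}$, for $n\geq6$;
\item $G\rtimes\SG_n$, where $\SG_n$ permutes the qubits, for $n\geq5$.
\end{enumerate}
\end{lemma}

\section{From qubits to spinors}\label{spinors}

\subsection{Exchanging one qubit at a time}

To pass from $G^{(a)}$ to $G^{(a+1)}$ through their common subgroup, one has to spend two free parameters before gaining $4a+2$.
At the start there is no parameter to spend.
The first step must therefore be taken differently, through a common overgroup.

Recall that the action on $\Lambda^2\CC^4$ identifies $PGL_4$ with $SO_6/\pm1$.
The subgroup $SO(V_2)=PSp_4$ is the stabilizer of a nonisotropic line.
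Moreover $\Lambda^2(\CC^2\otimes\CC^2)=S^2\CC^2\oplus S^2\CC^2$ is an orthogonal decomposition, and the stabilizer of its first summand is $S(O_3\times O_3)/\pm1=PGL_2^{\,2}$.
We obtain open embeddings
\begin{equation}\label{open}
PGL_4/SO(V_2)\subset\PP(\Lambda^2\CC^4),\qquad PGL_4/PGL_2^{\,2}\subset\Gr(3,\Lambda^2\CC^4).
\end{equation}

\begin{lemma}\label{first}
For $n\geq6$ we have $\MM_n\approx\PP/G^{(2)}\times\PP^4$.
\end{lemma}

\begin{proof}
The group $K=PGL_4\times PGL_2^{\,n-2}$ acts generically freely on $\PP$. Let $F=\CC(\PP)^K$.
By \eqref{open}, $\CC(\MM_n)$ and $\CC(\PP/G^{(2)})$ are the function fields of the twists of $\Gr(3,\CC^6)$ and $\PP(\CC^6)$ by one and the same $PGL_6$-torsor over $F$.
Let $B$ be the corresponding algebra of degree $6$.
The torsor is induced from $PGL_4$, so $B$ is split by an extension of degree dividing $4$.
Its index thus divides $\gcd(4,6)=2$, and $B\simeq M_3(Q)$ for a quaternion algebra $Q$.
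Hence the torsor is also induced from $PGL_2$, acting on the first factor of $\CC^6=\CC^2\otimes\CC^3$.
It now suffices to find a $PGL_2$-equivariant birational map between $\Gr(3,\CC^6)$ and $\PP(\CC^6)\times\PP^4$ (compare \cite{Bla}).

Write $\CC^6=A\oplus\CC^2$ with $A=\CC^2\otimes\CC^2$.
The group $PGL_2$ acts on $\PP(A)$ by left multiplication of matrices, hence generically freely.
A general $3$-plane meets $A$ in a line $\ell$.
So $\Gr(3,\CC^6)$ is birational to the bundle over $\PP(A)$ with fibre $\Gr(2,\Hom(\ell,\CC^6/\ell))$, of dimension $6$.
By projection, $\PP(\CC^6)$ is birational to the vector bundle over $\PP(A)$ with fibre $\Hom(\ell,\CC^2)$.
Scalars act trivially on both $\Hom$ bundles, which are thus $PGL_2$-linearized.
Lemma \ref{noname} identifies the two varieties equivariantly with $\PP(A)\times\PP^6$ and $\PP(A)\times\PP^2$.
\end{proof}

\begin{lemma}\label{chain}
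Suppose that $n\geq7$ and $2\leq a\leq n-2$, or that $n=6$ and $2\leq a\leq3$. Then
\[\MM_n\approx\PP/G^{(a)}\times\PP^{2a(a-1)}.\]
\end{lemma}

\begin{proof}
The case $a=2$ is Lemma \ref{first}.
Suppose that $a$ and $a+1$ are both in the stated range, so that $G^{(a)}$ and $G^{(a+1)}$ act generically freely.
The group $K'=SO(V_a)\times O_2\times PGL_2^{\,n-a-1}$ is the stabilizer of a line in $G^{(a)}$ and, by Lemma \ref{common}, of a plane in $G^{(a+1)}$.
Lemma \ref{flag} gives
\[
\PP/G^{(a)}\times\PP^2\ \approx\ \PP/K'\ \approx\ \PP/G^{(a+1)}\times\PP^{4a+2}.
\]
Since $2a(a-1)\geq2$, this can be substituted in the statement for $a$.
It yields the statement for $a+1$.
\end{proof}

\subsection{The moduli space of $n$ qubits}

\begin{theorem}\label{thspin}
For every $n\geq7$,
\[\MM_n\approx\mathcal S_n\times\PP^{2n(n-1)}.\]
In other words, the field of SLOCC invariants of $n$ qubits is isomorphic to a purely transcendental extension of the field of $\Spin_{2n+1}$-invariants of a projective spinor.
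\end{theorem}

\begin{proof}
Take $a=n-2$.
By Lemma \ref{stab}, both $G^{(a)}$ and $G^{(n)}$ act generically freely.
Apply Lemma \ref{flag} twice inside $G^{(a)}$, and once inside $G^{(n)}$ using Lemma \ref{common}.
For some $d$ we get
\[
\PP/G^{(a)}\times\PP^4\ \approx\ \PP/K^{(a)}\ \approx\ \mathcal S_n\times\PP^{d}.
\]
As $2a(a-1)\geq4$, Lemma \ref{chain} shows that $\MM_n\approx\mathcal S_n\times\PP^e$ for some $e$.
Comparing dimensions gives $e=\dim G^{(n)}-\dim G=2n(n-1)$.
\end{proof}

\subsection{Permuting the qubits}

Entanglement patterns are often counted up to permutation of the qubits, as in \cite{VDMV,HLT}.
A finite quotient may change the stable birational type of a variety, but here it does not.

\begin{theorem}\label{thperm}
For every $n\geq5$, both $\MM_n$ and $\MM_n/\SG_n$ have the stable birational type $B\Spin_{2n+1}$.
In particular each of them is stably rational if and only if Noether's problem for $\Spin_{2n+1}$ has a positive answer.
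\end{theorem}

\begin{proof}
Let $T\subset PGL(\HH_n)$ be the torus of the maps $|y\rangle\mapsto\prod_i u_i^{y_i}|y\rangle$.
Its Lie algebra is $\mathfrak t=\{\sum t_iZ_i\}$.
Each $Z_i$ is proportional to a product of two of the matrices \eqref{gamma}.
So $T$ is a maximal torus of $G^{(n)}$ as well as of $G$.
Let $\mathfrak{so}$ be the Lie algebra of $G^{(n)}$ and put
\[\mathcal B=(\PP\times\mathfrak{so})/G^{(n)}.\]
This action is generically free, because a general element of $\mathfrak{so}$ has stabilizer conjugate to $T$, and $T$ acts generically freely on $\PP$.
Lemma \ref{noname}, applied to $\mathcal O_\PP(-2)$, gives $(\HH_n\oplus\mathfrak{so})/\Spin_{2n+1}\approx\mathcal B\times\PP^1$.
Thus $\mathcal B$ has the type $B\Spin_{2n+1}$.

By Lemmas \ref{noname}, \ref{flag} and \ref{common}, each variety of the list
\[\MM_n,\qquad \PP/K^{(1)},\qquad(\PP\times\mathfrak{so})/K^{(1)},\qquad\mathcal B\]
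is stably birational to the next one. This settles the case of $\MM_n$.

By Lemmas \ref{stab} and \ref{noname}, $\MM_n/\SG_n$ is stably birational to
$\mathcal B'=(\PP\times\mathfrak{sl}_2^{\,n})/(G\rtimes\SG_n)$.
We show that $\mathcal B'\approx\mathcal B$.
In both Lie algebras, a general element is conjugate to an element of $\mathfrak t$ whose centralizer is $\mathfrak t$.
Hence $\mathcal B'$ and $\mathcal B$ are birational to the quotients of $\PP\times\mathfrak t$ by the normalizers of $\mathfrak t$ in the two groups.

Let $P_k$ exchange the qubits $k$ and $k+1$, and let $C_k|y\rangle=(-1)^{y_ky_{k+1}}|y\rangle$.
The normalizer in $G\rtimes\SG_n$ is generated by $T$, the $X_k$ and the $P_k$.
The normalizer in $G^{(n)}$ is generated by $T$, the $X_k$ and the $P_kC_k$.
Indeed $X_k$ changes the signs of some of the matrices \eqref{gamma}, and $P_kC_k$ permutes them, so these elements lie in $G^{(n)}$.
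On $\mathfrak t$ they induce the sign change $r_k$ of $t_k$ and the transposition $s_k$ of $t_k,t_{k+1}$, which generate the Weyl group.

The two normalizers thus differ by the fermionic signs $C_k$.
To absorb them, define
\[
D(t)|y\rangle=\prod_{i<j}c_{ij}^{\;y_iy_j}\,|y\rangle,\qquad c_{ij}=\frac{t_i-t_j}{t_i+t_j}.
\]
The map $r_k$ inverts the $c_{ij}$ with $k\in\{i,j\}$.
Conjugation by $X_k$ replaces each exponent $y_ky_j$ by $y_j-y_ky_j$, and the terms linear in $y$ contribute an element of $T$.
The map $s_k$ changes the sign of $c_{k,k+1}$ and permutes the other $c_{ij}$. Therefore
\[
D(r_kt)\,X_k\in T\cdot X_k\,D(t),\qquad D(s_kt)\,P_k=P_kC_k\,D(t).
\]
The birational map $(\psi,t)\mapsto(D(t)\psi,t)$ commutes with $T$.
By these identities, the induced map of $(\PP\times\mathfrak t)/T$ intertwines the actions of the two normalizers.
So $\mathcal B'\approx\mathcal B$.
\end{proof}

\begin{rem}
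The factors $c_{ij}$ are borrowed from Schur's Pfaffian and the boson--fermion correspondence of type B \cite{DJKM}.
\end{rem}

\section{Free parameters for six and five qubits}\label{free}

For $n=6$ the spin group no longer acts generically freely, and the proof of Theorem \ref{thspin} stops halfway.
We finish it with octonions.

\subsection{Two copies of the octonions}

Let $\CC^7$ be the space of imaginary octonions, with its quadratic form $q$ and its alternating $3$-form $\varphi(u,v,w)=\langle uv,w\rangle$.
Consider the triples $(u_1,u_2,u_3)$ with prescribed nonzero norms such that $u_1\perp u_2$ and $u_3\perp u_1,u_2,u_1u_2$.
The exceptional group $\GG$ acts simply transitively on them \cite{SV}.
By orthogonal projections, a general triple $(v_1,v_2,v_3)$ determines such a triple, with the same stabilizer.
The norms of the $u_i$ and the coefficients of the projections depend only on the six products $\langle v_i,v_j\rangle$ and on $\varphi(v_1,v_2,v_3)$.
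So $\GG$ acts generically freely on $(\CC^7)^3$, and these $7=21-14$ invariants separate general orbits.
Hence they generate the invariant field freely, and Lemma \ref{noname} gives
\begin{equation}\label{G2}
(\CC^7)^4/\GG\approx\CC^{14}.
\end{equation}

Let $\Omega=(\GG\times\GG)\rtimes\ZZ/2$ act on $V=\CC^7\oplus\CC^7$, where the involution exchanges the summands.

\begin{lemma}\label{omega}
The group $\Omega$ acts generically freely on $\Gr(4,V)$, and $\Gr(4,V)/\Omega\times\PP^{16}$ is rational.
\end{lemma}

\begin{proof}
The two projections of $V$ induce two quadratic forms on a general $4$-plane $U$.
Diagonalize them simultaneously.
We get a basis $(v_i,w_i)$ of $U$ with the $v_i$ orthonormal, the $w_i$ orthogonal, and $q(w_i)=c_i\neq0$.
Such data form an irreducible variety, so we may assume that they are general.
In particular all $\varphi(v_i,v_j,v_k)$, $i<j<k$, are nonzero.

An element of $\Omega$ stabilizing $U$ cannot exchange the summands, since $\{c_i\}\neq\{c_i^{-1}\}$.
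So it preserves both forms.
As the $c_i$ are distinct, it multiplies $(v_i,w_i)$ by a sign $\varepsilon_i$.
Invariance of $\varphi$ gives $\varepsilon_i\varepsilon_j\varepsilon_k=1$ for all four triples, hence all $\varepsilon_i=1$.
Our element then fixes all the $v_i$ and $w_i$, and it is trivial.

The space $V^4$ is birational to the bundle of bases of the tautological bundle of $\Gr(4,V)$.
By Lemma \ref{noname} and \eqref{G2},
\[\Gr(4,V)/\Omega\times\PP^{16}\approx V^4/\Omega\approx(\CC^{14}\times\CC^{14})/(\ZZ/2).\]
The quotient of a vector space by a linear involution is rational.
\end{proof}

The spin representation $\HH_6$ of $\Spin_{13}$ is the restriction of a half-spin representation of $\Spin_{14}$.
In the latter, a general vector has stabilizer $\GG\times\GG$ (Popov \cite{Pop}; see \cite[Table 1]{GG}).
We need the projective version of this fact.
It is known, and underlies the treatment of $\Spin_{14}$ by Rost and in \cite{RS}.

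\begin{lemma}\label{fourteen}
The group $PSO_{14}$ has a dense orbit in $\PP(\HH_6)$, with stabilizer $\Omega$.
The action of $\Omega$ on the subspaces of $\CC^{14}$ is the one induced by $V$.
\end{lemma}

\begin{proof}
For dimension reasons, $\GG\times\GG$ acts on $\CC^{14}$ as on the orthogonal sum $\CC^7\oplus\CC^7$.
The normalizer of $\GG$ in $O_7$ is $\pm\GG$.
So the normalizer of $\GG\times\GG$ in $PSO_{14}$ is generated by $\GG\times\GG$ and $(x,y)\mapsto(y,-x)$.
After multiplying this map by $\sqrt{-1}$ and rescaling $y$ by $\sqrt{-1}$, it becomes the exchange of the summands.
The normalizer is thus $\Omega$, acting projectively as claimed.

It contains the stabilizer of the line spanned by our general vector.
Conversely $\HH_6=(\CC\oplus\CC^7)\otimes(\CC\oplus\CC^7)$ has only one line fixed by $\GG\times\GG$, so $\Omega$ fixes this line.
The orbit has dimension $91-28=63$.
\end{proof}

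\subsection{Six qubits}

\begin{theorem}\label{thsix}
The moduli space $\MM_6$ is rational.
That is, there are $45$ algebraically independent rational SLOCC invariants which generate all the others, and two general six-qubit states are equivalent if and only if these invariants agree on them.
\end{theorem}

\begin{proof}
Lemma \ref{chain} and three applications of Lemma \ref{flag} give
\[\MM_6\approx\PP/G^{(3)}\times\PP^{12}\approx\PP/K^{(3)}\times\PP^6 .\]
The group $SO(V_6)=SO_{13}$ is the stabilizer in $PSO_{14}$ of a nonisotropic line.
By Lemma \ref{common}, $K^{(3)}$ is therefore the stabilizer in $PSO_{14}$ of three planes and a line, all nondegenerate and mutually orthogonal.
So $PSO_{14}/K^{(3)}$ is open in the variety $\mathrm{Fl}$ of flags of dimensions $(2,4,6,7)$ in $V$.
By Lemma \ref{fourteen},
\[\PP/K^{(3)}\approx K^{(3)}\backslash PSO_{14}/\Omega\approx\mathrm{Fl}/\Omega .\]
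Over $U\in\Gr(4,V)$, a point of $\mathrm{Fl}$ consists of a $2$-plane in $U$ and a flag of dimensions $(2,3)$ in $V/U$.
These depend on $4+23$ parameters.
By Lemmas \ref{omega} and \ref{noname}, $\mathrm{Fl}/\Omega\approx\Gr(4,V)/\Omega\times\PP^{27}$.
This is rational by Lemma \ref{omega}, since $27\geq16$.
\end{proof}

\subsection{Five qubits}

Lemma \ref{first} does not cover five qubits.
For completeness we give a direct argument with the same tools.

\begin{lemma}\label{five}
The variety $\MM_5$ is birational to $\End(\HH_2)/\Gamma^2$, where $\Gamma^2$ acts by conjugation.
In particular it is rational.
\end{lemma}

\begin{proof}
Let $\mathcal G=\Gr(4,\HH_3)$ and $L=\PP(\HH_2)^4$.
A general $4$-plane $W\subset\HH_3=\CC^2\otimes\HH_2$ is the graph of an endomorphism of $\HH_2$.
It contains exactly four lines of the form $x_i\otimes\ell_i$, given by the eigenvectors, and they span it. So
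\begin{equation}\label{eigen}
\mathcal G\approx\big((\PP^1)^4\times L\big)/\SG_4,
\end{equation}
equivariantly for $PGL_2\times PGL(\HH_2)$.

The group $PGL_2^{\,2}\times\SG_4=PSO_4\times\SG_4$ acts generically freely on $L$.
Indeed, for general lines $\ell_i=[v_i]$ the six numbers $\langle v_i,v_j\rangle^2/(\langle v_i,v_i\rangle\langle v_j,v_j\rangle)$ are distinct and nonzero.
So an isometry permuting the lines fixes each of them, and acts on all of them by the same sign.
By \eqref{eigen}, $PGL_2^{\,3}$ acts generically freely on $\mathcal G$.

A general five-qubit state is an injection $\HH_2^*\to\HH_3$, with image $W\in\mathcal G$.
By \eqref{open}, the quotient of $\PP(\HH_5)$ by the last two copies of $PGL_2$ is birational to the bundle over $\mathcal G$ with fibre $\Gr(3,\Lambda^2W)$.
The centre of $SL_2^{\,3}$ acts trivially on $\Lambda^2W$, so this vector bundle is $PGL_2^{\,3}$-linearized.
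Lemmas \ref{noname} and \ref{flag} give
\[\MM_5\approx\mathcal G/PGL_2^{\,3}\times\PP^9\approx\mathcal G/(PGL_2\times\Gamma^2)\times\PP^3 .\]

Put $\bar L=L/(\Gamma^2\times\SG_4)$.
The cross-ratio identifies $(\PP^1)^4/PGL_2$ with the projective line of the two-dimensional representation of $\SG_4$.
By \eqref{eigen} and Lemma \ref{noname}, $\mathcal G/(PGL_2\times\Gamma^2)\approx\bar L\times\PP^1$, and so $\MM_5\approx\bar L\times\PP^4$.

On the other hand, eigenvalues and eigenlines give $\End(\HH_2)\approx(\CC^4\times L)/\SG_4$.
Hence $\End(\HH_2)/\Gamma^2\approx\bar L\times\PP^4$ as well.
Finally $\Gamma^2$ acts by signs in the Pauli basis of $\End(\HH_2)$.
Its invariant field is thus generated by a basis of a lattice of Laurent monomials.
\end{proof}

\begin{rem}
By Theorem \ref{thperm}, it follows that $\MM_6/\SG_6$ and $\MM_5/\SG_5$ are stably rational.
\end{rem}

\section{Normal forms}\label{normal}

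Free parameters do not by themselves provide a representative of each class.
Call \emph{normal form} an irreducible subvariety of $\PP$ which meets a general $G$-orbit in a finite number $m>0$ of points, and call $m$ its \emph{multiplicity}.
For four qubits the family $G_{abcd}$ is an example, and the Kostant--Rallis section \cite{KR} provides another one with $m=1$.

\begin{theorem}\label{thnormal}
For $n\geq5$, the greatest common divisor of the multiplicities of all normal forms of $n$ qubits is
\[\tau_n=2^{\,n-\lfloor\log_2(n+1)\rfloor}.\]
In particular every normal form lists a general class at least $2^n/(n+1)$ times.
The smallest multiplicity is exactly $8$ for five qubits and exactly $16$ for six qubits.
\end{theorem}

\begin{proof}
We follow Grothendieck's method of the torsion index \cite{Gro,Tot}.
Let $F=\CC(\MM_n)$.
Normal forms of multiplicity $m$ are the closed points of degree $m$ of the generic fibre $E$ of $\PP\dashrightarrow\MM_n$.
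This fibre is a $G$-torsor, given by $n$ quaternion algebras $Q_1,\dots,Q_n$ over $F$.
Let $\Sigma=(\PP^1)^n$ be the variety of product covectors.
Its twist $\Sigma_E$ is the product of the conics of the $Q_i$.
The varieties $E$ and $\Sigma_E$ have points over the same extensions of $F$.
So the required divisor is the gcd of the degrees of the zero-cycles on $\Sigma_E$.

Let $h_i$ be the hyperplane class of the $i$th factor of $\Sigma$, and let $h=\sum h_i$.
Since $h_i^2=0$, a nonzero product of $n$ classes taken among $h,2h_1,\dots,2h_n$ has degree
\begin{equation}\label{degrees}
2^{n-k}\,k!\qquad(0\leq k\leq n),
\end{equation}
where $k$ is the number of factors $h$.
The $2$-adic valuation of this number is $n-s(k)$, with $s(k)$ the sum of the binary digits of $k$.
The case $k=0$ gives $2^n$, and $\max_{k\leq n}s(k)=\lfloor\log_2(n+1)\rfloor$.
Hence the gcd of the numbers \eqref{degrees} is $\tau_n$.

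The class $2h_i$ is represented on $\Sigma_E$ by an anticanonical divisor of the $i$th conic.
The class $h$ is represented by the $G$-stable hypersurface $\{(\psi,x):x(\psi)=0\}$ of $\PP\times\Sigma$.
So all the numbers \eqref{degrees} are degrees of zero-cycles.

Conversely, take a closed point of degree $m$ of $\Sigma_E$.
It gives a subvariety of $\HH_n\times\Sigma$, of codimension $n$ and of degree $m$ over $\HH_n$, which is stable under the image $G'$ of $GL_2^{\,n}$ in $GL(\HH_n)$.
Now $\Sigma$ is the flag variety of $G'$.
So the equivariant Chow ring of $\HH_n\times\Sigma$ is the symmetric algebra over $\ZZ$ of the character lattice of a maximal torus of $G'$ \cite{EG}.
This lattice is generated by the weights of the faithful representation $\HH_n$.
In the ordinary Chow ring these weights become $\pm h_1\pm\dots\pm h_n$, which are integer combinations of $h$ and the $2h_i$.
Thus $m$ is an integer combination of the numbers \eqref{degrees}.
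This proves the first assertion.

Finally, the twist of $\PP$ has a tautological $F$-point.
So $Q_1\otimes\dots\otimes Q_n$ is split (such tuples are studied in \cite{Baek}).
Split $Q_1,\dots,Q_{n-3}$ by an extension of degree at most $2^{n-3}$.
Over it $Q_{n-2}\otimes Q_{n-1}$ has index at most $2$.
By Albert's theorem \cite{GS}, $Q_{n-2}$ and $Q_{n-1}$ then have a common splitting field of degree at most $2$, and this field also splits $Q_n$.
So $E$ has a closed point of degree at most $2^{n-2}$.
For $n=5,6$ this number equals $\tau_n$.
\end{proof}

\section{Conclusion}

The classification of general four-qubit states has both free parameters and a normal form without repetition.
Table \ref{summary} shows how these two features separate afterwards.
The second is lost at once and for all $n$.
The first survives at least up to six qubits.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
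\hline
$n$ & $\dim\MM_n$ & Birational type of $\MM_n$ & gcd of multiplicities\\
\hline
$4$ & $3$ & $\PP^3$ & $1$\\
$5$ & $16$ & $\PP^{16}$ & $8$\\
$6$ & $45$ & $\PP^{45}$ & $16$\\
$\geq7$ & $2^n-3n-1$ & $\mathcal S_n\times\PP^{2n(n-1)}$ & $2^{\,n-\lfloor\log_2(n+1)\rfloor}$\\
\hline
\end{tabular}
\caption{General states of $n$ qubits. The first line is classical.}\label{summary}
\end{center}
\end{table}

Our results concern general states, and we have not written out the $45$ invariants of six qubits.
For $n\geq7$, the rationality of $\MM_n$ is now a question about spinors.
A negative answer to Noether's problem for $\Spin_{2n+1}$ would exclude any classification of $n$ qubits by free rational parameters, with or without permutations.
Conversely, $\MM_n$ is rational as soon as $\mathcal S_n$ becomes rational after adding at most $2n(n-1)$ variables.

\appendix
\section{Stabilizers of general states}\label{App}

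We prove Lemma \ref{stab}. We start with two observations.

(A) Let $K\subset PGL(\HH_n)$ have dimension less than $2^{n-1}$.
Then a general state lies in no eigenspace of dimension at most $2^{n-1}$ of an element of $K$.
Indeed the corresponding pairs $(g,[\psi])$ form a constructible set of dimension at most $\dim K+2^{n-1}-1<\dim\PP$.

(B) Write $\mu(A)$ for the largest dimension of an eigenspace of $A$.
If $B$ is invertible of size $b$, then $\mu(A\otimes B)\leq b\,\mu(A)$, as one sees by putting $B$ in triangular form.
In particular $\mu(A\otimes B)\leq2^{n-1}$ when $A$ is a nonscalar operator on one qubit and $B$ acts on the other ones.

\medskip
\noindent\emph{Case 1.}
For odd $m\geq15$, $\Spin_m$ acts generically freely on its spin representation.
This is due to Andreev, V.~L.~Popov and A.~M.~Popov; see \cite[Theorem 1.1]{GG}.
We pass to the projective space.
Let $\psi$ be general and suppose that $g\psi=\lambda\psi$ with $g\in\Spin_{2n+1}$.
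If $\lambda=\pm1$, then $g=\pm1$, as required.

The spin representation has a nondegenerate invariant bilinear form.
For $n=7,8$ it is symmetric, so $\psi$ is not isotropic and $\lambda^2=1$.
For $n\geq9$ and $\lambda^2\neq1$, the $\lambda$-eigenspace is totally isotropic, hence of dimension at most $2^{n-1}$.
This is excluded by (A), since $n(2n+1)<2^{n-1}$.

\medskip
\noindent\emph{Cases 2 and 3.}
All these groups have dimension less than $2^{n-1}$.
In Case 2 the dimension is at most $3n+2(n-2)(n-3)$ for $n\geq7$, which is $61$ for $n=7$.
It is at most $30$ for $n=6$, and it is $15$ for $n=5$.
In Case 3 it is $3n+9$.

By (A) and (B), an element fixing a general point has trivial components in all the factors $PGL_2$.
It therefore lies in $SO(V_a)$ or in $PGL_4$.
If it acts on at most $n/2$ qubits, it is trivial, because the corresponding flattening of a general state has full rank.
Otherwise $n\geq7$ and it lies in $SO(V_a)\subset G^{(n)}$, so Case 1 applies.

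\medskip
\noindent\emph{Case 4.}
As $G$ acts generically freely, it suffices to show that $\SG_n$ acts faithfully on $\MM_n$.
The kernel is a normal subgroup and $n\geq5$, so it suffices to exclude a $3$-cycle $c$.
By (A) and (B), this follows if $\mu\big((g_1\otimes g_2\otimes g_3)c\big)\leq4$ on $\HH_3$ for all $g_i\in GL_2$.

This operator is conjugate to $g^{\otimes3}c$, where $g$ is a cube root of the product of the $g_i$ along the cycle.
We have $\HH_3=S^3\CC^2\oplus(\CC^2\otimes\det)^{\oplus2}$, and $c$ acts on the three summands by the three cube roots of unity.
If $g$ is scalar, the eigenspaces have dimensions $4,2,2$.
Otherwise the three summands contribute at most $2$, $1$ and $1$ to the dimension of any eigenspace. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Baek} S. Baek, \emph{Chow groups of products of Severi--Brauer varieties and invariants of degree 3}, arXiv:1502.03023.

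\bibitem{BHK} M. Bhargava, W. Ho and A. Kumar, \emph{Orbit parametrizations for K3 surfaces}, Forum Math. Sigma 4 (2016), e18.

\bibitem{Bla} A. Blanchet, \emph{Function fields of generalized Brauer--Severi varieties}, Comm. Algebra 19 (1991), 97--118.

\bibitem{CGR} V. Chernousov, P. Gille and Z. Reichstein, \emph{Resolving $G$-torsors by abelian base extensions}, J. Algebra 296 (2006), 561--581.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups}, arXiv:math/0507154.

\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, \emph{Transformation groups for soliton equations IV}, Physica D 4 (1982), 343--365.

\bibitem{Dur} W. D\"ur, G. Vidal and J. I. Cirac, \emph{Three qubits can be entangled in two inequivalent ways}, Phys. Rev. A 62 (2000), 062314.

\bibitem{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

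\bibitem{GG} S. Garibaldi and R. M. Guralnick, \emph{Spinors and essential dimension}, arXiv:1601.00590.

\bibitem{GS} P. Gille and T. Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, Cambridge University Press, 2006.

\bibitem{GKW} G. Gour, B. Kraus and N. R. Wallach, \emph{Almost all multipartite qubit quantum states have trivial stabilizer}, J. Math. Phys. 58 (2017), 092204.

\bibitem{Gro} A. Grothendieck, \emph{Torsion homologique et sections rationnelles}, S\'eminaire Chevalley (1958), expos\'e 5.

\bibitem{HLT} F. Holweck, J.-G. Luque and J.-Y. Thibon, \emph{Entanglement of four qubit systems: a geometric atlas with polynomial compass I (the finite world)}, J. Math. Phys. 55 (2014), 012202.

\bibitem{HLT2} F. Holweck, J.-G. Luque and J.-Y. Thibon, \emph{Entanglement of four-qubit systems: a geometric atlas with polynomial compass II (the tame world)}, J. Math. Phys. 58 (2017), 022201.

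\bibitem{Kam} C.-F. Kam, \emph{An entanglement band structure for general multiqubit states}, arXiv:2610.30040.

\bibitem{KR} B. Kostant and S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971), 753--809.

\bibitem{LH} P. L\'evay and F. Holweck, \emph{Embedding qubits into fermionic Fock space: peculiarities of the four-qubit case}, Phys. Rev. D 91 (2015), 125029.

\bibitem{LT} J.-G. Luque and J.-Y. Thibon, \emph{Polynomial invariants of four qubits}, Phys. Rev. A 67 (2003), 042303.

\bibitem{LT5} J.-G. Luque and J.-Y. Thibon, \emph{Algebraic invariants of five qubits}, J. Phys. A 39 (2006), 371--377.

\bibitem{Mer} A. S. Merkurjev, \emph{Rationality problem for classifying spaces of spinor groups}, Proc. Steklov Inst. Math. 307 (2019), 115--124.

\bibitem{PT} R. Pirisi and M. Talpo, \emph{On the motivic class of the classifying stack of $G_2$ and the spin groups}, arXiv:1702.02649.

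\bibitem{Pop} V. L. Popov, \emph{Classification of spinors of dimension 14}, Trans. Moscow Math. Soc. (1980), no. 1, 181--232.

\bibitem{RS} Z. Reichstein and F. Scavia, \emph{The Noether problem for spinor groups of small rank}, arXiv:1906.03278.

\bibitem{SL} G. S\'arosi and P. L\'evay, \emph{Entanglement in fermionic Fock space}, J. Phys. A 47 (2014), 115304.

\bibitem{SV} T. A. Springer and F. D. Veldkamp, \emph{Octonions, Jordan Algebras and Exceptional Groups}, Springer, 2000.

\bibitem{Tot} B. Totaro, \emph{The torsion index of the spin groups}, Duke Math. J. 129 (2005), 249--290.

\bibitem{VDMV} F. Verstraete, J. Dehaene, B. De Moor and H. Verschelde, \emph{Four qubits can be entangled in nine different ways}, Phys. Rev. A 65 (2002), 052112.

\end{thebibliography}

\end{document}
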